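\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\R{\mathbb R}
\newcommand\U{\mathcal U}
\newcommand\A{\mathcal A}
\newcommand\PP{\mathcal P}
\newcommand\g{\mathfrak g}
\newcommand\hV{\widehat V}
\newcommand\eps{\varepsilon}
\newcommand\id{\operatorname{id}}

\begin{document}

\title[Order-isomorphisms of domains]{Loewner's theorem for order-isomorphisms of domains in ordered Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ and $W$ be Banach spaces ordered by closed normal cones with interior points. Suppose that $V$ does not contain $c_0$ and that its cone has no half-line summand. We prove that every order-isomorphism of a domain in $V$ onto a domain in $W$ is a fractional linear map of a Jordan algebra structure on $V$, and continues to a biholomorphic map between the tube domains. No continuity is assumed. The same conclusion is obtained for homeomorphisms in a larger class of spaces. For $C^1$ diffeomorphisms we determine exactly the spaces in which it holds.
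\end{abstract}

\maketitle

\section{Introduction and statements of the results}

The bounded observables of a quantum system are ordered by comparing their expected values in all states. Moln\'ar \cite{Mol} showed that this order alone remembers the linear structure: every order-automorphism of the space $B_s(H)$ of bounded self-adjoint operators, $\dim H>1$, has the form $A\mapsto TAT^*+X$. On smaller sets nonlinear maps appear. They were determined for operator intervals by \v Semrl \cite{Sem}, and then in von Neumann algebras \cite{Mori} and atomic JBW-algebras \cite{RW}; see \cite{ElK} for $AW^*$-algebras and for the self-adjoint parts of $C^*$-algebras. Mori and \v Semrl \cite{MS} explained the formulas by an analogue of Loewner's theorem: the local order-isomorphisms of $B_s(H)$ are the boundary values of the biholomorphic automorphisms of the operator upper half-plane. Related results are known for real symmetric matrices \cite{Sem2}, for Minkowski space \cite{Ale}, and for smooth maps of finite dimensional Jordan algebras \cite{Ber,Kan}.

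In all these results an algebra is given in advance. For general cones, the theorems of \cite{Rot,LGI} give the linearity of maps defined on a whole cone or an upper set, and they rely on extreme rays. We show that Loewner's theorem is a property of the order itself. We assume no multiplication, no symmetry and no extreme rays. Both the Jordan product and the complex structure are produced from the map.

Throughout, $V$ and $W$ are complete order unit spaces with units $u$ and $v$. Up to an equivalent norm, these are the real Banach spaces ordered by a closed normal cone with interior points. We write $x<y$ if $y-x$ is an interior point of the cone. An \emph{order embedding} is a map which preserves $\leq$ in both directions, and an \emph{order-isomorphism} is a bijective one. A \emph{domain} is a nonempty connected open set. The role of the upper half-plane is played by the tube
\[
\Pi(V)=\{x+iy : x,y\in V,\ y>0\}.
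\]
A map $\phi$ on a domain $D\subset V$ \emph{continues} to a map $F$ on $\Pi(V)$ if, on some complex ball around each point of $D$, both are restrictions of one holomorphic map.

Call a bounded symmetric bilinear map $\circ:V\times V\to V$ an \emph{admissible product} if $\exp L_x$ is an order-automorphism of $V$ for every $x$, where $L_xy=x\circ y$. Put $x^1=x$ and $x^{n+1}=x\circ x^n$. A map $\phi$ from an open set $D\subset V$ to $W$ is \emph{fractional linear} if for every $p\in D$ there are a linear order-isomorphism $T:V\to W$ and an admissible product such that
\begin{equation}\label{E:form}
\phi(p+x)=\phi(p)+T(x+x^2+x^3+\cdots)
\end{equation}
for all small $x$. In $B_s(H)$, the product $(xay+yax)/2$ is admissible for each $a\in B_s(H)$, and the series sums to $x(1-ax)^{-1}$. Nonzero admissible products also occur for cones which are not symmetric. An example is the same formula on the real symmetric $3\times3$ matrices with $x_{23}=0$, where $a$ is the matrix unit $E_{22}$.

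Let $\partial V$ be the weak* closure of the set of pure states of $V$. Then $V$ is, isometrically and with its order, a subspace of $C(\partial V)$. Borrowing a word from the theory of uniform algebras, we call $V$ \emph{essential} if it contains no nonzero ideal of $C(\partial V)$. This says that $V$ has no classical part. Our first theorem settles the problem for smooth maps in every space.

\begin{theorem}\label{T:1}
Let $V$ be essential.
\begin{itemize}
\item[(i)] Every admissible product on $V$ is a Jordan product.
\item[(ii)] Every order-isomorphism between open subsets of $V$ and $W$ which is a $C^1$ diffeomorphism is fractional linear.
\item[(iii)] Every fractional linear map from a domain in $V$ to $W$ continues to a biholomorphic map of $\Pi(V)$ onto $\Pi(W)$.
\end{itemize}
If $V$ is not essential, then it has an order-automorphism which is a $C^\infty$ diffeomorphism but is not fractional linear and has no such continuation.
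\end{theorem}

The main result is that smoothness comes from the order. We say that $V$ has the \emph{Levi property} if its bounded increasing sequences converge in norm. This holds whenever $V$ contains no isomorphic copy of $c_0$, and so in every reflexive space. Indeed, the increments of such a sequence form a weakly unconditionally Cauchy series, and these series converge in spaces without $c_0$ \cite{BP}. We say that $V$ has a \emph{half-line summand} if $V=\R\oplus V_1$ with the coordinatewise order, where $V_1=0$ is allowed. Finally, $V$ is \emph{uniformly essential} if its ultrapower along some free ultrafilter on $\mathbb N$ is essential.

\begin{theorem}\label{T:2}
Let $\phi$ be an order-isomorphism of a nonempty open set $D\subset V$ onto an open set $D'\subset W$. Assume that
\begin{itemize}
\item[(a)] $V$ has the Levi property and no half-line summand, or
\item[(b)] $V$ is uniformly essential and $\phi$ also preserves $<$ in both directions.
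\end{itemize}
Then $V$ is essential and $\phi$ is fractional linear. In particular, $\phi$ is real analytic and $V$, $W$ are linearly order-isomorphic. If $D$ is connected, then $\phi$ continues to a biholomorphic map of $\Pi(V)$ onto $\Pi(W)$.
\end{theorem}

The condition on summands cannot be removed, since any increasing bijection of $\R$ may be applied to such a summand. We record three consequences. The first is Loewner's theorem for the spaces in (a).

\begin{corollary}\label{C:3}
Let $V$ have the Levi property and no half-line summand, and let $D\subset V$ be a domain. For a map $\phi:D\to W$ the following are equivalent.
\begin{itemize}
\item[(i)] Each point of $D$ has an open neighbourhood which $\phi$ maps order-isomorphically onto an open set.
\item[(ii)] $\phi$ is fractional linear.
\item[(iii)] $\phi$ continues to a biholomorphic map of $\Pi(V)$ onto $\Pi(W)$, and its derivative is invertible at each point of $D$.
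\end{itemize}
\end{corollary}

The second concerns space-times whose spatial part is an arbitrary Banach space. It shows that the nonlinear causal symmetries of Minkowski space are peculiar to Euclidean norms.

\begin{corollary}\label{C:4}
Let $Z$ be a real Banach space whose norm does not come from an inner product. Order $V=\R\oplus Z$ by the cone $\{(t,z):t\geq\|z\|\}$. Then every order-isomorphism of a domain in $V$ onto an open subset of $W$ is affine.
\end{corollary}

The third returns to operators. It covers, for instance, every closed unital subspace of $B_s(H)$, $\dim H>1$, which contains the self-adjoint compact operators. We write $M(\A)$ for the multiplier algebra of $\A$.

\begin{corollary}\label{C:5}
Let $\A$ be a nonzero $C^*$-algebra without nonzero commutative closed ideals. Then every closed unital subspace $V$ with $\A_s\subset V\subset M(\A)_s$ is uniformly essential.

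Suppose also that $\A$ is unital and that $\mathcal B$ is a unital $C^*$-algebra. Let $\phi$ map a domain $D\subset\A_s$ onto an open subset of $\mathcal B_s$, preserving $\leq$ and $<$ in both directions, and let $p\in D$. Then there are $a\in\A_s$, a positive invertible $b\in\mathcal B$ and a Jordan *-isomorphism $J:\A\to\mathcal B$ such that
\[
\phi(p+x)=\phi(p)+b\,J\bigl(x(1-ax)^{-1}\bigr)\,b\qquad(p+x\in D).
\]
\end{corollary}

We do not know whether the word ``uniformly'' can be omitted in Theorem~\ref{T:2}(b), or whether the assumption on $<$ there is redundant, as it is for $B_s(H)$ \cite[Section 3]{MS}.

Several ideas in the proofs have older sources. Recognizing points through directed sets goes back to Kaplansky \cite{Kap}. Lemma~\ref{L:smooth} uses the reflection argument for the Mazur--Ulam theorem \cite{Vai}. Lemma~\ref{L:holder} combines Simon's scaling method \cite{Sim} with the iteration of maps close to the identity, familiar from Hilbert's fifth problem. The model for Lemma~\ref{L:quad} is the theorem that the complete holomorphic vector fields on a finite dimensional tube are quadratic \cite{KMO}. The passage from commuting quadratic fields to Jordan algebras goes back to Kantor and Koecher.

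\section{Proofs}

The closed ball of radius $r$ in $V$ is the order interval $I_r=[-ru,ru]$. We fix a free ultrafilter $\U$ on $\mathbb N$, chosen as in the definition when $V$ is uniformly essential. The ultrapower $\hV$ is the space of bounded sequences in $V$, with the seminorm $\lim_\U\|x_n\|$, modulo the null sequences. It is a complete order unit space containing $V$, and its positive elements are those with positive representatives. Statements about sequences are understood for $\U$-almost all $n$.

\begin{lemma}\label{L:basic}
\emph{(i)} If $\sigma$ is a pure state and $t\in\R$, then $\{x:\sigma(x)<t\}$ is upward directed.

\emph{(ii)} The space $V$ is essential if and only if the only $h\in V$ for which all pointwise products $hx^2$, $x\in V$, belong to $V$ is $h=0$.

\emph{(iii)} Being essential does not depend on the order unit. Uniformly essential spaces are essential.
\end{lemma}

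\begin{proof}
(i) This is standard. The function $p(y)=\inf\{\sigma(z):z\geq0,\ z\geq y\}$ is sublinear. Given $a$, choose a linear functional $\ell\leq p$ with $\ell(a)=p(a)$. Then $0\leq\ell\leq\sigma$, so $\ell$ is a multiple of $\sigma$. Hence $p(a)=0$ if $\sigma(a)\leq0$. Apply this to $a=x-y$, where $\sigma(x)\leq\sigma(y)<t$.

(ii) Let $h$ have the stated property. Polarization gives $hxy\in V$ for $x,y\in V$. By induction, $P(h)h^kx_1\cdots x_k\in V$ for every polynomial $P$. Since $h$ is a uniform limit of functions $P(h)h^k$, we get $hx_1\cdots x_k\in V$. The Stone--Weierstrass theorem yields $hC(\partial V)\subset V$. The converse is clear.

(iii) Passing to the unit $e$ divides all functions by $e$, and this leaves ideals unchanged. Next, the ultrapower of $C(\partial V)$ is a space $C(Y)$ containing $\hV$, and each pure state of $\hV$ extends to a point evaluation on $Y$. So an element $h$ with the property in (ii) for $V$ has it for $\hV$ too.
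\end{proof}

The following lemma is the source of all rigidity below. It rests on the fact that a directed lower set is convex.

\begin{lemma}\label{L:half}
Let $G_n:I_{R_n}\to V$ be order embeddings, where $R_n\to\infty$. Suppose that, for some constant $K$,
\[
G_n(x)\geq x-K(1+\|x\|)^{2/3}u\qquad(x\in I_{R_n}).
\]
For a bounded sequence $x=(x_n)$ put $G(x)=(G_n(x_n))$. If $x,y,G(x),G(y)$ are bounded and $\sigma$ is a pure state of $\hV$, then
\[
\sigma(x)<\sigma(y)\ \Longrightarrow\ \sigma(G(x))\leq\sigma(G(y)).
\]
\end{lemma}

\begin{proof}
Suppose that $\sigma(G(y))<\sigma(G(x))$, and let $t>\sigma(x)$. Let $\mathcal I$ be the set of bounded sequences $z$ such that $z\leq G(a)$ for some bounded sequence $a$ with $\sigma(a)<t$. Any two such sequences $a$ lie below a third one: apply Lemma~\ref{L:basic}(i) in $\hV$ and add a small multiple of $u$. Hence $\mathcal I$ is convex. It contains $G(x)$.

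Put $z=G(x)+N(G(y)-G(x))$ and $a=z+N^{3/4}u$. For large $N$ we have $\sigma(a)<t$ and $G(a)\geq z$, so $z\in\mathcal I$. By convexity $G(y)\in\mathcal I$. As the $G_n$ are order embeddings, this gives $\sigma(y)<t$. Thus $\sigma(y)\leq\sigma(x)$.
\end{proof}

We now study the infinitesimal form of the problem. A continuous map $X$ from an open convex subset of $V$ to $V$ is a \emph{causal field} if
\[
x\leq y,\quad \sigma(x)=\sigma(y)\ \Longrightarrow\ \sigma(X(x))=\sigma(X(y))
\]
for every state $\sigma$. This is a linear condition. It holds if $X(x)$ is the two-sided derivative at $t=0$ of $\Phi_t(x)$, where the $\Phi_t$ preserve order and $\Phi_0=\id$. Indeed, $\sigma(\Phi_t(y)-\Phi_t(x))$ then has a minimum at $t=0$.

Suppose that $X$ is causal and bounded on $\{\|x\|<3R\}$, and that
\begin{equation}\label{E:lip}
\|X(x+su)-X(x)\|\leq M|s|
\end{equation}
there. Let $\|x\|,\|y\|<R$, and let $m=\sigma(y-x)$ be the least or the greatest value of $y-x$ on the states. Then $y$ and $x+mu$ are comparable, so
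\begin{equation}\label{E:diss}
|\sigma(X(y)-X(x))|=|\sigma(X(x+mu)-X(x))|\leq M|m|.
\end{equation}
We use Martin's theorem \cite[\S3]{Dei}: a continuous vector field on an open subset of a Banach space has unique local forward trajectories if, for all $x\neq y$, some norm one functional $\ell$ satisfies $\ell(y-x)=\|y-x\|$ and $\ell(X(y)-X(x))\leq M\|y-x\|$. By \eqref{E:diss} it applies to $X$ and $-X$. Thus $X$ has a flow $g_t$ on $\{\|x\|<R\}$, and trajectories continue as long as they stay in a smaller ball. Along two trajectories, \eqref{E:diss} gives $|m'|\leq M|m|$ almost everywhere. Hence $g_t$ is an order embedding, and it changes distances by a factor between $e^{-M|t|}$ and $e^{M|t|}$.

Let $\g$ be the closed space of all bounded linear causal fields. The same calculation shows that if $N(t)\in\g$ is continuous in $t$, then the solution of
\begin{equation}\label{E:ode}
P'(t)=N(t)P(t),\qquad P(0)=\id,
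\end{equation}
consists of order-automorphisms. So $N\in\g$ if and only if all $e^{tN}$, $t\in\R$, preserve order, and consequently $\g$ is a Lie algebra. A $C^1$ field $X$ is causal if and only if $DX(x)\in\g$ for all $x$. It follows that the bracket $DY\cdot X-DX\cdot Y$ of smooth causal fields is causal.

\begin{lemma}\label{L:smooth}
Let $X$ be a causal field on an open ball $O$. Suppose that the derivatives $\partial_u^kX$, $k\geq0$, exist, are continuous, and are bounded on smaller concentric balls. Then $X$ is of class $C^\infty$.
\end{lemma}

\begin{proof}
First consider a field as in \eqref{E:lip}, with $M>0$, and let $\|y\|\leq R/5$. The field
\[
E(z)=X(z)+X(-z)-X(y)-X(-y)
\]
is causal and even, vanishes at $y$, and satisfies \eqref{E:lip} with $2M$. Let $z(t)$ be its trajectory through $0$, and put $\tau=1/(2M)$. For $|t|\leq\tau$ we have $\|z(t)-y\|\leq e\|y\|$. So $z(t)$ exists for these $t$, and $\|z(t)\|\leq4\|y\|$. Evenness gives $z(-t)=-z(t)$. In time $t$ the flow takes the pair $z(-t),z(t)$ to the pair $0,z(2t)$. Therefore
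\[
\|z(2t)\|\geq2e^{-2Mt}\|z(t)\|\qquad(0\leq t\leq\tau/2).
\]
Iteration gives $\|z(\tau)\|\geq e^{-1}\tau\|E(0)\|$, and so
\begin{equation}\label{E:zyg}
\|X(y)+X(-y)-2X(0)\|\leq22M\|y\|.
\end{equation}

Now let $X$ be as in the statement, and put $\Delta_yX(x)=X(x+y)-X(x)$. Let $O'\subset O''\subset O$ be concentric balls of distinct radii. Below, $x\in O'$, the vectors $y,z$ are small, and $K$ depends only on the radii. Iterate the identity $2\Delta_y=\Delta_{2y}-\Delta_y^2$, using translates of \eqref{E:zyg}. This gives a modulus of continuity of order $\|y\|\log(1/\|y\|)$, and hence
\[
\|\Delta_yX(x)\|\leq K\|y\|^{2/3}\sup_{O''}(\|X\|+\|\partial_uX\|).
\]
The fields $\Delta_zX$ and $\partial_uX$ are also causal. Using the estimate twice, with an intermediate ball, we obtain
\[
\|\Delta_y\Delta_zX(x)\|\leq K\|y\|^{2/3}\|z\|^{2/3}\sup_{O''}\sum_{k\leq2}\|\partial_u^kX\|.
\]
The case $y=z$ shows that $2^n\Delta_{2^{-n}y}X(x)$ converges, uniformly on $O'$, to a limit which differs from $\Delta_yX(x)$ by $O(\|y\|^{4/3})$. The general case shows that this limit is additive in $y$. It is bounded near $0$, so it is a bounded linear map, the Fr\'echet derivative of $X$ at $x$.

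The same holds for each $\partial_u^kX$. Thus $\partial_yX$ again satisfies the hypotheses, with bounds proportional to $\|y\|$. Induction finishes the proof.
\end{proof}

\begin{lemma}\label{L:cartan}
Let $Y$ be a polynomial causal field on $V$ which vanishes at $\pm u$ and $\pm2u$. Suppose that $Y(x)=Q(x,x)+O(\|x\|^3)$ near $0$, with $Q$ symmetric and bilinear. Then $Q(x,y)$ is the pointwise product $Q(u,u)xy$ on $\partial V$.
\end{lemma}

\begin{proof}
The flow $g_t$ of $Y$ preserves order and fixes $\pm u,\pm2u$. So it exists for all time on $I_2$ and acts by order-automorphisms on $I_1$ and $I_2$. Put $q_n(x)=ng_n(x/n)$. This is the time one map of the field $n^2Y(x/n)$. Hence $q_n^{\pm1}\to q^{\pm1}$ uniformly near $0$, where $q$ is the time one map of the field $Q(x,x)$.

Let $0\leq w\leq u$ and $0\leq s\leq1$. The maps $G_n(x)=q_n^{-1}(q_n(x)+sw)$ are order embeddings of $I_n$, and $G_n(x)\geq x$. For small $s$ and $x$ they converge to $q^{-1}(q(x)+sw)$. A pure state $\sigma$ of $V$ extends to a pure state of $\hV$. By Lemma~\ref{L:half} and continuity, $\sigma(q^{-1}(q(x)+sw))$ depends on $x$ only through $\sigma(x)$. Differentiating in $s$, we see that the same is true of
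\[
\sigma(Dq(x)^{-1}w)=\sigma(w)-2\sigma(Q(x,w))+O(\|x\|^2).
\]
Thus $\sigma(Q(x,w))=0$ whenever $\sigma(x)=0$. Since $Q$ is symmetric, the assertion follows.
\end{proof}

\begin{lemma}\label{L:quad}
If $V$ is essential, then every causal field is a polynomial of degree at most $2$.
\end{lemma}

\begin{proof}
Let $\PP_n$ be the space of bounded symmetric $n$-linear maps $S$ on $V$ with $S(x_1,\dots,x_{n-1},\cdot)\in\g$ for all $x_j$. Fixing one variable shows that $\PP_n=0$ implies $\PP_{n+1}=0$. For $S\in\PP_6$ apply Lemma~\ref{L:cartan} to
\[
Y(x)=S(x,x,x-u,x+u,x-2u,x+2u).
\]
By Lemma~\ref{L:basic}(ii) we get $S(u,\dots,u)=0$. This holds for every order unit, so $\PP_6=0$.

Suppose that $n\geq3$ and $\PP_{n+1}=0$. Take $S\in\PP_n$ and $y\in V$. Put $N_x=S(x,\dots,x,\cdot)$ and $P(x)=N_xx$. The bracket of the causal fields $P$ and $x\mapsto N_xy$ is homogeneous of degree $2n-2>n$, so it vanishes:
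\[
nN_x^2y=(n-1)S(x,\dots,x,y,P(x)).
\]
Taking $y=x$ gives $N_xP(x)=0$. Differentiating this identity, we obtain
\[
nN_x^2y=-(n-1)S(x,\dots,x,y,P(x)).
\]
Hence $N_x^2=0$. So $c+tN_xc=e^{tN_x}c\geq0$ for all $c\geq0$ and all real $t$, which forces $N_x=0$. By descending induction, $\PP_3=0$.

A causal field $X$ is bounded on some ball around any given point. On a smaller ball it is the bounded pointwise limit of fields $\int\chi(s)X(x+su)\,ds$ with $\chi\in C_c^\infty(\R)$. These are smooth by Lemma~\ref{L:smooth}, and their third derivatives lie in $\PP_3$. Therefore $X$ is a polynomial of degree at most $2$ locally, and hence on its whole domain.
\end{proof}

For an admissible product, adjoin an algebraic identity $1$ to $V$ and write
\[
\{x,r,y\}=(x\circ r)\circ y+(y\circ r)\circ x-(x\circ y)\circ r.
\]
For each $r\in\R1\oplus V$, the product $x\circ_ry=\{x,r,y\}$ is again admissible. This is clear for $r=1$. For $r\in V$ it is the derivative at $t=0$ of the admissible product $e^{-tL_r}(e^{tL_r}x\circ e^{tL_r}y)$.

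\begin{lemma}\label{L:jordan}
Let $V$ be essential. Every admissible product is a Jordan product and satisfies
\[
u^3\geq0,\qquad\|u^3\|\geq\|u^2\|^2,\qquad\|x\circ y\|\leq K\|u^2\|\,\|x\|\,\|y\|,
\]
where $K$ depends only on $(V,u)$.
\end{lemma}

\begin{proof}
The bracket of the fields $x\mapsto x^2$ and $x\mapsto\{x,y,x\}$ is homogeneous of degree $3$, so it vanishes by Lemma~\ref{L:quad}. This means $x\circ\{x,y,x\}=\{x,y,x^2\}$, that is,
\[
2L_x^3+L_{x^3}=L_{x^2}L_x+2L_xL_{x^2}.
\]
Applying this to $x$ gives $x^2\circ x^2=x\circ x^3$, whose derivative is
\[
4L_{x^2}L_x=2L_x^3+L_{x^3}+L_xL_{x^2}.
\]
Together, the two equalities yield the Jordan identity $L_{x^2}L_x=L_xL_{x^2}$. In particular, powers associate.

Let $\lambda=\sigma(u^3)$ be the least value of $u^3$ on the states, and put $c=u^3-\lambda u\geq0$. Since $\sigma(c)=0$, we have $\sigma(L_u^kc)=\sigma(L_{u^k}c)=0$ for all $k\geq1$. So the function $f(t)=\sigma(e^{tL_u}u)$ satisfies $f''=\lambda f$. It is positive on $\R$, and hence $\lambda\geq0$.

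Next choose a state $\sigma$ with $\mu=\sigma(u^2)=\pm\|u^2\|$. One of $\pm(\mu u-u^2)$ is positive, and $\sigma$ annihilates it. Applying $L_u\in\g$ gives $\sigma(u^3)=\mu^2$.

If no constant $K$ existed, there would be admissible products $\circ_n$ of norm one with $u\circ_nu\to0$. They would define an admissible product of norm one on $\hV$ with $u\circ u=0$. This contradicts Lemma~\ref{L:cartan}, applied in $\hV$ to $Y(x)=x\circ x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:1}]
Part (i) is contained in Lemma~\ref{L:jordan}.

(ii) The derivative of $\phi$ at $p$ is a linear order-isomorphism. So we may assume that $W=V$, $p=\phi(p)=0$ and $D\phi(0)=\id$. Near $0$, the field
\[
E(x)=D\phi(x)^{-1}\phi(x)=\frac{d}{dt}\Big|_{t=0}\phi^{-1}(e^t\phi(x))
\]
is causal, and $E(x)=x+o(\|x\|)$. By Lemma~\ref{L:quad}, $E(x)=x-x\circ x$ for an admissible product. For small $y$ and $0<s\leq1$ put $x(s)=sy-s^2y^2+s^3y^3-\cdots$. Then $sx'(s)=E(x(s))$, so $\phi(x(s))/s$ is constant. Letting $s\to0$ gives $\phi(x(1))=y$. Inverting the series, we obtain \eqref{E:form}.

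(iii) Fix an admissible product and work in the complexification of the Jordan algebra $\R1\oplus V$. We use the following standard facts \cite[Chapter I]{Jac}. An element $p$ is invertible if and only if the operator $U_p=\{p,\cdot,p\}$ is. In that case $p^{-1}=U_p^{-1}p$ and $U_{p^{-1}}=U_p^{-1}$. Moreover, $\{x,p,p^{-1}\}=x$ for all $x$, and $p,p^{-1}$ generate an associative algebra. Identities in two variables may be checked in associative algebras.

Let $z\in\Pi(V)$. We claim that $1-sz$ is invertible for every real $s$. Changing the order unit, we may assume that $\operatorname{Im}z=u$. Suppose that $s\neq0$ and that $r=(1-sz)^{-1}=r_1+ir_2$ exists. Then
\[
r-\bar r=\{r,(1-s\bar z)-(1-sz),\bar r\}=2is\{r,u,\bar r\},
\]
so $r_2=s(\{r_1,u,r_1\}+\{r_2,u,r_2\})$. The square and the cube of $u$ for the product $\circ_{r_j}$ are
\[
a_j=\{u,r_j,u\},\qquad c_j=\{u,r_j,a_j\}=\{u,\{r_j,u,r_j\},u\}.
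\]
Thus $a_2=s(c_1+c_2)$. By Lemma~\ref{L:jordan}, $c_j\geq0$ and $|s|\,\|a_j\|^2\leq\|a_2\|$. Hence $\|a_j\|\leq1/|s|$ for $j=1,2$. By the same lemma, the products $\circ_{r_j}$ have norm at most $K/|s|$. Since $r=1+sz+s^2\{z,r,z\}$, we conclude that
\[
\|r-1\|\leq K'|s|
\]
with $K'$ independent of $s$. So $U_{1-sz}^{-1}$ stays bounded on bounded sets of those $s$ for which it exists. The set of these $s$ is therefore closed as well as open, and it contains $0$. This proves the claim.

The curve $F_s(z)=z\circ(1-sz)^{-1}=x(s)+iy(s)$ solves $\zeta'=\zeta^2$, $\zeta(0)=z$. Thus $y'=2L_{x(s)}y$, and \eqref{E:ode} shows that $y(s)>0$. Hence the $F_s$ form a group of biholomorphic automorphisms of $\Pi(V)$. Near $0$ we have $F_1(z)=z+z^2+\cdots$. This gives a continuation of $\phi$ from a neighbourhood of each point $p$. By the identity theorem it is locally independent of $p$, and so it is the same throughout the domain.

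Finally, suppose that $V$ contains a nonzero ideal of $C(\partial V)$, and take $h\geq0$, $h\neq0$, in it. Define $\phi(x)=x+hx^3$ with pointwise products. This is an order-automorphism and a $C^\infty$ diffeomorphism of $C(\partial V)$. It changes each function by an element of the ideal, so it restricts to a map of the same kind on $V$. It is not linear near $0$ although $D^2\phi(0)=0$, so \eqref{E:form} fails. Its holomorphic extension sends $itu$ to $i(tu-t^3h)$, which lies outside $\Pi(V)$ for large $t$.
\end{proof}

To prove the main result we must obtain derivatives from the order alone. This needs two estimates and a criterion for being uniformly essential.

\begin{lemma}\label{L:transl}
Let $V$ be uniformly essential. Suppose that the map $G$ of Lemma~\ref{L:half} takes bounded sequences to bounded sequences. Then $G(x)=x+G(0)$ in $\hV$ for all $x$.
\end{lemma}

\begin{proof}
For a pure state $\sigma$ of $\hV$ put $\gamma_\sigma(t)=\sigma(G(tu))$. These functions are increasing and, on compact sets, bounded uniformly in $\sigma$. By Lemma~\ref{L:half}, $\sigma(G(x))=\gamma_\sigma(\sigma(x))$ whenever $\gamma_\sigma$ is continuous at $\sigma(x)$.

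For $\chi\in C_c^\infty(\R)$ let $G_\chi(x)=\int\chi(t)G(x+tu)\,dt$. This Riemann integral exists in $\hV$ because $G(x+tu)$ increases with $t$. We have
\[
\sigma(G_\chi(x))=\int\chi(t-\sigma(x))\gamma_\sigma(t)\,dt.
\]
Put $h=G_{\chi''}(0)$. As $s\to0$, the elements
\[
s^{-2}\bigl(G_\chi(sx)+G_\chi(-sx)-2G_\chi(0)\bigr)
\]
converge uniformly on the pure states to the pointwise product $hx^2$. So $hx^2\in\hV$ for all $x$, and $h=0$ by Lemma~\ref{L:basic}(ii). As $\chi$ is arbitrary, each $\gamma_\sigma$ is affine. Its slope is $1$, since $\gamma_\sigma(t)\geq t-K(1+|t|)^{2/3}$ for all real $t$.
\end{proof}

\begin{lemma}\label{L:holder}
Let $V$ be uniformly essential. There is a constant $K$ with the following property. If $\id+Y:I_1\to V$ is an order embedding and $\|Y\|\leq\eps$ on $I_1$, then
\[
\|Y(x)-Y(y)\|\leq K\eps\|x-y\|^{2/3}+K\eps^3\qquad(x,y\in I_{1/2}).
\]
\end{lemma}

\begin{proof}
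We may assume that $0<\eps\leq1/8$. For $0<r\leq d(x)=1-\|x\|$ let
\[
m(x,r)=\sup\{\|Y(y)-Y(x)\|:y\in x+I_r\}\leq2\eps.
\]
Call the pair $(x,r)$ good if $m(x,r)\leq r$. Let $A\leq1$ be the supremum of $m(x,r)(d(x)/r)^{2/3}$ over the good pairs. If $d(x)\geq4\eps$, then
\begin{equation}\label{E:osc}
m(x,r)\leq A(r/d(x))^{2/3}+8A^3/d(x)^2\qquad(0<r\leq d(x)).
\end{equation}
Indeed, if $(x,r)$ is not good, let $r'$ be the first of $2r,4r,\dots$ which gives a good pair. Then $r'<4\eps$ and
\[
r'/2<m(x,r'/2)\leq m(x,r')\leq A(r'/d(x))^{2/3}.
\]
Hence $m(x,r)\leq r'\leq8A^3/d(x)^2$. By \eqref{E:osc} it suffices to bound $A/\eps$.

Suppose that there are maps $Y_n$ with $A_n/\eps_n\to\infty$. Choose good pairs $(x_n,r_n)$ such that, in the obvious notation, $m_n(d_n/r_n)^{2/3}\geq A_n/2$. Since $m_n\leq2\eps_n$, we have $d_n/r_n\to\infty$. Since $m_n\leq r_n\leq d_n$, we have $d_n\geq A_n/2$, so $d_n/\eps_n\to\infty$. Put
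\[
\mu_n=\frac{m_n}{r_n}\leq1,\qquad X_n(x)=\frac{Y_n(x_n+r_nx)-Y_n(x_n)}{m_n}\quad\Bigl(\|x\|\leq\frac{d_n}{4r_n}\Bigr).
\]
Then $g_n=\id+\mu_nX_n$ is an order embedding fixing $0$, and \eqref{E:osc} gives
\begin{equation}\label{E:resc}
\|X_n(x)-X_n(y)\|\leq4\|x-y\|^{2/3}+256\mu_n^2.
\end{equation}
Also $\|X_n(y_n)\|\geq1/2$ for some $y_n\in I_1$. If $\lim_\U\mu_n>0$, then the maps $G_n=g_n$ contradict Lemma~\ref{L:transl}.

Suppose that $\lim_\U\mu_n=0$. Fix $0<t\leq1/8$, and let $G_n$ be the $k_n$-th iterate of $g_n$, where $k_n=\lfloor t/\mu_n\rfloor$. We have $\|X_n(x)\|\leq5(1+\|x\|)^{2/3}$. By induction, the first $k_n$ iterates of $x$ stay within distance $8t(1+\|x\|)^{2/3}$ of $x$. So the $G_n$ are defined on balls of radii tending to infinity, and Lemma~\ref{L:transl} gives $\lim_\U\|G_n(y_n)-y_n\|=0$. But the iterates of $y_n$ stay within $16t$ of $y_n$. Adding the $k_n$ steps and using \eqref{E:resc}, we get
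\[
\lim_\U\|G_n(y_n)-y_n\|\geq t\bigl(1/2-4(16t)^{2/3}\bigr).
\]
For small $t$ this is a contradiction.
\end{proof}

\begin{lemma}\label{L:levi}
A space with the Levi property and without half-line summands is uniformly essential.
\end{lemma}

\begin{proof}
The largest ideal of $C(\partial\hV)$ contained in $\hV$ is $C_0(\Omega)$ for some open set $\Omega$. We must show that $\Omega$ is empty.

Suppose first that $\Omega$ is infinite, and let $\omega\in\partial\hV$ be an accumulation point of it. Let $s\in V$ satisfy
\begin{equation}\label{E:s}
s\geq0,\qquad\|s\|<2,\qquad\omega(s)<1.
\end{equation}
The open set $\Omega\cap\{s<1\}$ is infinite. So for each $m$ it contains the supports of $m$ positive, disjointly supported functions $a_1,\dots,a_m$ of norm one. They belong to $\hV$, and $\|s+\sum a_j\|<2$. Taking a suitable coordinate of positive representatives, we find positive $b_1,\dots,b_m\in V$ with $\|b_j\|>1/2$ and $\|s+\sum b_j\|<2$. One of them has $\omega(b_j)<2/m$. For large $m$, the element $s+b_j$ again satisfies \eqref{E:s}. Starting from $s=0$, we obtain a bounded increasing sequence which does not converge. Hence $\Omega$ is finite.

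For a positive element $e$ of norm one put
\[
\delta(e)=\sup_{\|x\|\leq1}\ \min_{|\lambda|\leq1}\ \min\{\eps\geq0:\pm(x-\lambda e)\leq u-e+\eps u\}.
\]
This function is continuous, and in $\hV$ we have $\delta((e_n))=\lim_\U\delta(e_n)$. It vanishes on the indicator of an isolated point of the boundary. Conversely, let $\delta(e)=0$ and let $\sigma$ be a pure state with $\sigma(e)=1$. Then $\lambda=\sigma(x)$ above, so $\|\tau-\tau(e)\sigma\|\leq1-\tau(e)$ for every state $\tau$. The right side is the value of $\tau-\tau(e)\sigma$ at $u$, so this functional is positive. Thus $\tau(e)=0$ for every pure $\tau\neq\sigma$, and $e$ is the indicator of $\sigma$.

If $\Omega\neq\emptyset$, then $\hV$ contains such an indicator. So there are $e_k\in V$ with $\delta(e_k)\to0$. If a subsequence converges, then $V$ contains the indicator $e$ of a point $\sigma\in\partial V$, and $V=\R e\oplus\ker\sigma$ has a half-line summand. Otherwise we may assume that $\inf_{k\neq l}\|e_k-e_l\|>0$. Then the sequences $(e_{n+j})_n$, $j\geq0$, give infinitely many distinct indicators of points in $\hV$. This is impossible since $\Omega$ is finite.
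\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:2}]
By Lemmas~\ref{L:levi} and \ref{L:basic}, in both cases $V$ is uniformly essential and essential. Put $\psi=\phi^{-1}$ and fix $p\in D$. By Theorem~\ref{T:1} and the inverse function theorem, it suffices to prove that $\psi$ is $C^1$ near $\phi(p)$ and has an invertible derivative at that point.

We first show that $\psi$ is continuous and that $\phi(p+I_r)$ is an order interval for small $r$. In case (b), $\phi$ is a homeomorphism, because the sets $\{x:a<x<b\}$ form a base of the topology. Both assertions follow.

In case (a), the elements $\psi(\phi(p)+v/n)$, with $n$ large, decrease to some $z\geq p$. For small $\eps>0$ the point $p+\eps(z-p)$ lies in $D$, and its image is below every $\phi(p)+v/n$. So $z=p$. The same argument works from below, and hence $\psi$ is continuous. Next let $p+I_r\subset D$ and $\phi(p-ru)\leq y\leq\phi(p+ru)$. Let $y_t$, $0\leq t\leq1$, be the segment from $\phi(p-ru)$ to $y$. Suppose that $y_s\in D'$ for all $s<t$, where $t>0$. As $s\uparrow t$, the points $\psi(y_s)$ increase to some $z\in p+I_r$, and $\phi(z)\geq y_t$. For small $\eps>0$, the point $\phi(z)-\eps(\phi(z)-y_t)$ belongs to $D'$ and dominates all these $y_s$, so it dominates $\phi(z)$. Thus $y_t=\phi(z)\in D'$. Since $D'$ is open, it follows that $y\in D'$, as required.

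After translating and scaling, we may therefore assume that $p=0$ and that $\phi(I_1)$ is an order interval. The continuity of $\psi$ shows that $x<y$ implies $\phi(x)<\phi(y)$. For $w\geq0$ we study the translations of $W$ as seen in $V$:
\[
\Phi_t(x)=\psi(\phi(x)+tw).
\]

Our next aim is to make $\Phi_t$ uniformly close to the identity. Fix $0<\theta\leq1/16$ so small that, with $K$ from Lemma~\ref{L:holder},
\[
\sum_{n\geq0}\eta_n\leq\frac13,\qquad\text{where }\eta_n=2K\bigl(8\theta(8/9)^n\bigr)^{2/3}.
\]
There is $R\geq2/\theta$ with the following property: if an order embedding $g:I_R\to V$ satisfies $g(x)\geq x$ for all $x$ and $g(su)\leq(s+1)u$ for $|s|\leq R$, then $\|g-\id\|\leq2$ on $I_{2/\theta}$. Indeed, such maps satisfy $x\leq g(x)\leq(\|x\|+1)u$, so a sequence of counterexamples would contradict Lemma~\ref{L:transl}.

Put $\delta=1/(R+1)$. Every subinterval of $[-1,1]$ of length $\delta$ contains one of finitely many fixed nondegenerate intervals. So there is $\kappa>0$ with
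\[
\phi(su)+\kappa v\leq\phi((s+\delta)u)\qquad(-1\leq s\leq1-\delta).
\]
Let $0\leq w\leq\kappa v$ and $0\leq t\leq1$. Then $\Phi_t$ is defined on $I_{1-\delta}$, and $g(x)=\Phi_t(\delta x)/\delta$ satisfies the above conditions. Hence $\|\Phi_t-\id\|\leq2\delta$ on $I_{2\delta/\theta}$. Scaling once more, we may assume that $\|\Phi_t-\id\|\leq\theta$ on $I_1$ for all these $w$ and $t$.

We now differentiate in $t$. Put $Y_n=\Phi_{2^{-n}}-\id$, so that $0\leq Y_{n+1}\leq Y_n$. Let $d_n=\frac18(3/4)^n$, $r_0=1$ and $r_{n+1}=r_n-d_n$. Then $r_n\downarrow1/2$. Let $e_n$ be the supremum of $\|Y_n\|$ on $I_{r_n}$. Suppose inductively that $e_n\leq\theta(2/3)^n$. Then $e_n/d_n\leq8\theta(8/9)^n\leq1/2$. For $x\in I_{r_{n+1}}$ we have
\[
Y_n(x)-2Y_{n+1}(x)=Y_{n+1}(x+Y_{n+1}(x))-Y_{n+1}(x).
\]
Lemma~\ref{L:holder}, applied to $Y_{n+1}$ on $x+I_{d_n}$, bounds the norm of the right side by
\[
Ke_n(e_n/d_n)^{2/3}+Ke_n(e_n/d_n)^2\leq\eta_ne_n.
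\]
Thus $e_{n+1}\leq(1+\eta_n)e_n/2\leq2e_n/3$, and the induction continues. It follows that $2^ne_n\leq2\theta$ and that $2^nY_n$ converges uniformly on $I_{1/2}$ to a field $X_w\geq0$ with $\|X_w\|\leq2\theta$. Applying Lemma~\ref{L:holder} to $Y_n$ on $I_{1/2}$ and letting $n\to\infty$, we see that $X_w$ is H\"older continuous on $I_{1/4}$.

Let $O=\{\|x\|<1/5\}$. For small $t=k2^{-n}$ we have $\Phi_t(x)-x=\sum_{j<k}Y_n(\Phi_{j2^{-n}}(x))$. Hence
\[
\Phi_t(x)=x+tX_w(x)+o(t)
\]
uniformly on $O$, as $t\downarrow0$ through dyadic rationals. By monotonicity in $t$, this holds as $t\downarrow0$ through all reals. Applying it at the point $\Phi_{-t}(x)$, which tends to $x$, gives the derivative from the left too. So $X_w$ is causal on $O$. By Lemma~\ref{L:quad} it is a polynomial of degree at most $2$.

Composing translations shows that $X_w$ is additive and positively homogeneous in $w$. Thus $A(x)w=X_w(x)$ extends to positive linear operators $A(x):W\to V$, uniformly bounded for $x\in O$. Each field $x\mapsto A(x)w$ is causal and of degree at most $2$, so $A$ is norm continuous. For $y$ in the open set $\phi(O)$ and small $w\in W$, integrate along the segments from $y$ to $y+\|w\|v$ and from there to $y+w$. This gives
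\[
\psi(y+w)=\psi(y)+A(\psi(y))w+o(\|w\|).
\]
Hence $\psi$ is $C^1$ on $\phi(O)$.

It remains to invert $A(0)$. For $w\in W$ put $X(x)=A(x)w$ and $x(s)=\psi(\phi(0)+sw)$. As long as $x(s)\in O$, we have
\[
x'(s)=X(x(s))=P(s)X(0),
\]
where $P$ solves \eqref{E:ode} with $N(s)=DX(x(s))$. If $A(0)w\geq0$, it follows that $x(s)\geq0$ for small $s>0$, and so $w\geq0$. Thus $A(0)$ is an order embedding.

Now take $w=\phi(u/8)-\phi(0)$. Then $0\leq x(s)\leq u/8$ for $0\leq s\leq1$, and $X\geq0$ on $O$. Suppose that a state $\sigma$ annihilates $X(0)$, and put $\sigma_s=\sigma P(s)^{-1}\geq0$. The nonnegative function $\sigma_s\circ X$ vanishes at $x(s)$, so its derivative vanishes there. Therefore $\sigma_s'=-\sigma_sN(s)=0$. Then $\sigma(x'(s))=0$ for all $s$, which contradicts $x(1)=u/8$. Hence $X(0)>0$, and so $A(0)v>0$.

An order embedding which is linear and takes $v$ to an order unit is bounded below, so $A(0)$ has closed range. Moreover, there is $c>0$ such that $\psi(\phi(0)+tv)\geq ctu$ and $\psi(\phi(0)-tv)\leq-ctu$ for small $t>0$. This gives $\|\phi(x)-\phi(0)\|\leq\|x\|/c$ near $0$, and consequently
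\[
x=A(0)(\phi(x)-\phi(0))+o(\|x\|).
\]
So the range of $A(0)$ is also dense, and $A(0)$ is invertible.
\end{proof}

It remains to derive the corollaries.

\begin{proof}[Proof of Corollary~\ref{C:3}]
The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) follow from Theorems~\ref{T:2} and \ref{T:1}. Assume (iii), and let $F$ be the continuation. Since $\operatorname{Im}F(p+ity)>0$ for $y>0$ and $t>0$, the operator $D\phi(p)$ is positive. The holomorphic extension of $\phi$ has a local inverse near $\phi(p)$, and by the identity theorem this agrees with $F^{-1}$ on the nearby points of $\Pi(W)$. So the local inverse of $\phi$ has positive derivatives too. Both maps therefore preserve order on small balls, which gives (i).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:4}]
Take $u=(1,0)$, and let $j(t,z)=(t,-z)$. If $(t,z)\leq(t',z')$, then $\|z'-z\|\leq t'-t$, so $V$ has the Levi property. A half-line summand would give an element $e\in V$ which is the indicator of a point of $\partial V$. As $e+je$ is a multiple of $u$, the set $\partial V$ would have at most two points. This is impossible because $\dim Z\geq2$. By Theorem~\ref{T:2} it suffices to show that every admissible product is zero.

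Suppose that $\circ$ is not zero. By Lemma~\ref{L:jordan}, $u\circ_uu=u^3$ is positive and nonzero. Add to $\circ_u$ its conjugate under $j$ and normalize. We obtain a $j$-invariant admissible product, again written $\circ$, with $u\circ u=u$. The operators $e^{t(L_u-\id)}$ are unital order-automorphisms, and hence isometries. On the other hand, $L_u$ is diagonalizable with eigenvalues among $0,\frac12,1$, by the Peirce decomposition. So $L_u=\id$.

By $j$-invariance, $z\circ z'=\beta(z,z')u$ for a symmetric bilinear form $\beta$ on $Z$. Given $z\in Z$, choose a state $\sigma$ with $\sigma(z)=-\|z\|$. It annihilates $c=\|z\|u+z\geq0$, so
\[
0=\sigma(z\circ c)=-\|z\|^2+\beta(z,z).
\]
Thus the norm of $Z$ comes from an inner product, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:5}]
Suppose that $hC(\partial\hV)\subset\hV$, where $h=(h_n)$ and $\|h_n\|=1$. The common kernel of the irreducible representations of $\A$ of dimension greater than one is commutative, and hence zero. So their extensions determine the norm of $M(\A)$. Choose such representations $\pi_n$ and isometries $j_n$ of $\mathbb C^2$ into their spaces with $\|j_n^*\pi_n(h_n)j_n\|\geq1/2$. By the Kaplansky density theorem, $\Psi(x)=\lim_\U j_n^*\pi_n(x_n)j_n$ maps $\hV$ onto $B_s(\mathbb C^2)$.

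Let $\sigma=\lim_\U\sigma_n$ be the composition of $\Psi$ with a vector state, where the $\sigma_n$ are the corresponding vector states of the $\pi_n$. We claim that $\sigma$ is pure. Let $\sigma(x)=0$, and choose representatives with $\sigma_n(x_n)=0$. By \cite[Proposition 2.2]{AAP}, for a pure state $\rho$ of $\A$ and $a\in\ker\rho$ there are positive contractions $f\in\A$ with $\rho(f)=1$ and $\|faf\|$ arbitrarily small. So there are positive contractions $e_n,f_n\in\A$ with
\[
\sigma_n(e_n)=\sigma_n(f_n)=1,\qquad\|f_ne_nx_ne_nf_n\|\leq1/n.
\]
A state $\tau$ of $\hV$ dominated by a multiple of $\sigma$ satisfies $\tau(e)=\tau(f)=1$. Extending $\tau$ to the ultrapower of $M(\A)$, we get $\tau(x)=\tau(fexef)=0$. Thus $\tau=\sigma$, as claimed.

These states form a sphere in $\partial\hV$ on which $h$ is not identically zero. The restriction of $hC(\partial\hV)$ to this sphere is infinite dimensional, while that of $\hV$ has dimension $4$. This contradiction shows that $V$ is uniformly essential.

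Now let $V=\A_s$ be unital. Theorem~\ref{T:2} gives \eqref{E:form}. A unital linear order-isomorphism between the self-adjoint parts of $C^*$-algebras extends to a Jordan *-isomorphism \cite[Corollary 5]{Kad}. So $T=bJ(\cdot)b$ with $b=T(u)^{1/2}$. Put $a=u\circ u$. The product $(xay+yax)/2$ is admissible, since its multiplication operators generate congruences. It agrees with $\circ$ at $(u,u)$, so the two coincide by Lemma~\ref{L:jordan}.

Hence the real analytic map $q(x)=T^{-1}(\phi(p+x)-\phi(p))$ satisfies
\[
q(x)(1-ax)=x,\qquad(1+aq(x))(1-ax)=(1-ax)(1+aq(x))=1
\]
near $0$, where $1=u$. By analytic continuation these identities hold on all of $D-p$, and the formula follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAP} C. A. Akemann, J. Anderson and G. K. Pedersen, \emph{Excising states of $C^*$-algebras}, Canad. J. Math. \textbf{38} (1986), 1239--1260.

\bibitem{Ale} A. D. Alexandrov, \emph{Mappings of spaces with families of cones and space-time transformations}, Ann. Mat. Pura Appl. \textbf{103} (1975), 229--257.

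\bibitem{Ber} W. Bertram, \emph{Un th\'eor\`eme de Liouville pour les alg\`ebres de Jordan}, Bull. Soc. Math. France \textbf{124} (1996), 299--327.

\bibitem{BP} C. Bessaga and A. Pe\l czy\'nski, \emph{On bases and unconditional convergence of series in Banach spaces}, Studia Math. \textbf{17} (1958), 151--164.

\bibitem{Dei} K. Deimling, \emph{Ordinary Differential Equations in Banach Spaces}, Lecture Notes in Math. 596, Springer, 1977.

\bibitem{ElK} Y. El Khatiri, \emph{Order isomorphisms in $C^*$-algebras}, arXiv:2601.14873.

\bibitem{Jac} N. Jacobson, \emph{Structure and Representations of Jordan Algebras}, Amer. Math. Soc., 1968.

\bibitem{Kad} R. V. Kadison, \emph{A generalized Schwarz inequality and algebraic invariants for operator algebras}, Ann. of Math. \textbf{56} (1952), 494--503.

\bibitem{Kan} S. Kaneyuki, \emph{Automorphism groups of causal Makarevich spaces}, J. Lie Theory \textbf{21} (2011), 885--904.

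\bibitem{Kap} I. Kaplansky, \emph{Lattices of continuous functions}, Bull. Amer. Math. Soc. \textbf{53} (1947), 617--623.

\bibitem{KMO} W. Kaup, Y. Matsushima and T. Ochiai, \emph{On the automorphisms and equivalences of generalized Siegel domains}, Amer. J. Math. \textbf{92} (1970), 475--498.

\bibitem{LGI} B. Lemmens, O. van Gaans and H. van Imhoff, \emph{On the linearity of order-isomorphisms}, Canad. J. Math. \textbf{73} (2021), 399--416.

\bibitem{Mol} L. Moln\'ar, \emph{Order-automorphisms of the set of bounded observables}, J. Math. Phys. \textbf{42} (2001), 5904--5909.

\bibitem{Mori} M. Mori, \emph{Order isomorphisms of operator intervals in von Neumann algebras}, Integral Equations Operator Theory \textbf{91} (2019); arXiv:1811.01647.

\bibitem{MS} M. Mori and P. \v Semrl, \emph{Loewner's theorem for maps on operator domains}, Canad. J. Math. \textbf{75} (2023), 912--944; arXiv:2006.04488.

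\bibitem{RW} M. Roelands and M. Wortel, \emph{Order isomorphisms on order intervals of atomic JBW-algebras}, arXiv:1911.03742.

\bibitem{Rot} O. S. Rothaus, \emph{Order isomorphisms of cones}, Proc. Amer. Math. Soc. \textbf{17} (1966), 1284--1288.

\bibitem{Sem} P. \v Semrl, \emph{Order isomorphisms of operator intervals}, Integral Equations Operator Theory \textbf{89} (2017), 1--42.

\bibitem{Sem2} P. \v Semrl, \emph{Order embeddings of real matrix domains}, arXiv:2606.20126.

\bibitem{Sim} L. Simon, \emph{Schauder estimates by scaling}, Calc. Var. Partial Differential Equations \textbf{5} (1997), 391--407.

\bibitem{Vai} J. V\"ais\"al\"a, \emph{A proof of the Mazur--Ulam theorem}, Amer. Math. Monthly \textbf{110} (2003), 633--635.

\end{thebibliography}

\end{document}
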